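\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}
  {\begin{list}{}{\leftmargin10pt\topsep0pt}\item[]\begin{proof}}
  {\end{proof}\end{list}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\pf}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Stability, fragility, and basis exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mayhew, Whittle, and Van Zwam showed that, in suitable classes of matroids
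representable over a finitary partial field, bounds on the branch width of
fragile matroids imply that only finitely many excluded minors contain a given
stabilizer. We give a short proof. We build one candidate representation, which
is correct on one minor of small branch width, and carry that correctness to
every basis by single exchanges. No deletion pairs, blocking sequences,
incriminating sets, or allowable pivots are needed.

The last step, like the original one, is an induction on the number of
inequivalent representations of the stabilizer, and requires that number to be
finite. All other steps hold over every finitary partial field.
\end{abstract}

\section{Introduction}

A large part of matroid representation theory has grown around one question.

\begin{conjecture}[Rota \cite{Rot}]
Representability over a fixed finite field has only finitely many excluded
minors.
\end{conjecture}

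The excluded minors are known for fields with at most four elements (see
\cite{GGK}). Geelen, Gerards, and Whittle \cite{GGW14} have announced a proof
for all finite fields, based on their structure theory. We make no use of that
work, but we do need the following older result.

\begin{theorem}[\cite{GW,GGW02}]\label{thm:GW}
For each integer $k$, a minor-closed class of $\GF(q)$-representable matroids
has only finitely many excluded minors of branch width at most $k$.
\end{theorem}

Mayhew, Whittle, and Van Zwam \cite{MWZ} found conditions under which the
restriction on branch width can be lifted. To state them we recall their
terminology. A partial field $\pf$ is \emph{finitary} if it admits a
homomorphism to a finite field. A \emph{well-closed} class is one that contains
all isomorphic copies, duals, minors, direct sums, and 2-sums of its members. A
matroid $N$ \emph{stabilizes} $M$ if a representation of $M$ is determined by
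its restriction to any one $N$-minor (see Definition~\ref{def:stab}). It
stabilizes a class if it stabilizes the 3-connected members. A matroid $M$ is
\emph{strictly $N$-fragile} if it has an $N$-minor, but has no element $e$ for
which $M\backslash e$ and $M/e$ both have one. Lastly, $N$ has \emph{bounded
canopy} over a class if the strictly $N$-fragile members of the class have
bounded branch width.

\begin{theorem}[Mayhew, Whittle, and Van Zwam \cite{MWZ}]\label{thm:main}
Suppose that $\cM$ is a well-closed class of matroids representable over a
finitary partial field $\pf$, and that every member of $\cM$ has bounded canopy
over $\cM$. Suppose that $N\in\cM$ has the following properties:
\begin{enumerate}
\item it is non-binary and 3-connected;
\item it stabilizes $\cM$ over $\pf$;
\item $\cM$ contains every 3-connected $\pf$-representable matroid that has an
$N$-minor and is stabilized by $N$.
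\end{enumerate}
Then $N$ is a minor of only finitely many excluded minors for $\cM$.
\end{theorem}

Our purpose is to give a simpler proof. One point of scope has to be made
explicit. The proof in \cite{MWZ} is an induction on the number of algebraically
inequivalent $\pf$-representations of $N$, so it tacitly takes that number to be
finite. \emph{We prove Theorem~\ref{thm:main} with the same proviso.} The
proviso holds over every finite field and over the near-regular, dyadic, and
sixth-roots-of-unity partial fields. In particular, the reduction of Rota's
Conjecture for $\GF(5)$ in \cite{MWZ} is covered.

The proviso does not follow from the definition of a finitary partial field. For
instance, $U_{2,4}$ has infinitely many inequivalent representations over the
ring of rationals with denominator prime to $3$, taken with all its units. When
the number is infinite, neither the original induction nor ours is known to
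terminate, and we do not claim the conclusion of Theorem~\ref{thm:main} in
general. What we prove with no proviso is the following, from which
Theorem~\ref{thm:main} results by counting. Here \emph{strongly} means that, in
addition, every representation of the minor extends.

\begin{theorem}\label{thm:chain}
Let $\pf$, $\cM$, and $N$ satisfy the hypotheses of Theorem~\ref{thm:main}, with
any number of representations allowed. If infinitely many excluded minors for
$\cM$ have an $N$-minor, then $\cM$ contains an infinite sequence
$N=N_0,N_1,\ldots$ of 3-connected matroids such that each $N_{i+1}$ has an
$N_i$-minor and is stabilized, but not strongly stabilized, by $N_i$.
\end{theorem}

The heart of the matter is to bound the branch width of an excluded minor that
contains a strong stabilizer. In \cite{MWZ}, following Geelen, Gerards, and
Kapoor \cite{GGK}, a candidate matrix is built from a deletion pair supplied by a
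theorem of Whittle \cite{Whi}. A faulty $2\times2$ submatrix is moved towards a
fragile minor by allowable pivots. Then the 2-separations of two overlapping
minors are counted and bridged by blocking sequences, with the branch width
controlled through \cite{GHW}. Later work gives stronger statements at the price
of more connectivity theory. Geelen and Van Zwam \cite{GZ} obtain deletion pairs
that keep full 3-connectivity, and Brettell et al.\ \cite{BCOSW} show that
large excluded minors are very nearly fragile.

We remove any two elements offered by the Splitter Theorem, whether by deletion
or by contraction, and we never locate a fault. Instead we show that the
candidate matrix is correct on a small minor, called a window, which can follow
any sequence of basis exchanges. Fragility lets us shrink the window after each
step. One connectivity result, Lemma~\ref{lem:hull}, lets us enlarge it again.
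Apart from Theorem~\ref{thm:GW}, everything we quote is standard material on
matroids \cite{Ox} and partial fields \cite{SW,PZ}.

Several ideas are borrowed. The reduction to Theorem~\ref{thm:GW},
Lemma~\ref{lem:core}, and the final descent come from \cite{MWZ}, and are proved
afresh here. So does the idea of restoring 3-connectivity at a bounded cost in
branch width. Gluing representations of two minors is a classical device; see
\cite{GGK}. Lemma~\ref{lem:lobes} is a fixed-basis form of the decomposition
along 2-separations \cite{CE}, and Lemma~\ref{lem:hull} is a relative of results
in \cite{BC,GHW,OSW}.

Sections~\ref{sec:rep}, \ref{sec:conn}, and \ref{sec:frag} contain what we need
about representations, connectivity, and fragility. The exchange argument is in
Section~\ref{sec:strong}, and the two theorems are deduced in
Section~\ref{sec:proof}. Our notation is that of Oxley \cite{Ox}, and we often
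write $e$ for $\{e\}$.

\section{Representations over partial fields}\label{sec:rep}

A \emph{partial field} $\pf$ consists of a commutative ring $R$ and a group
$\pf^*$ of units of $R$ containing $-1$. Let $M$ be a matroid with ground set
$E$ and basis $X$, and let $A$ be an $X\times(E-X)$ matrix over $R$. For
$Z\subseteq E$, let $A[Z]$ be the submatrix formed by the rows and columns
labelled by $Z$.

\begin{definition}\label{def:rep}
The matrix $A$ \emph{represents} $M$ if, for each $S\subseteq E$ with $|S|=|X|$,
the determinant of $A[S\sd X]$ lies in $\pf^*$ when $S$ is a basis, and is zero
otherwise.
\end{definition}

A homomorphism of partial fields, applied entrywise, takes representations of
$M$ to representations of $M$. So, if $\pf$ is finitary, then all
$\pf$-representable matroids are representable over one finite field.

To \emph{scale} a matrix is to multiply rows and columns by members of $\pf^*$.
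Suppose that $\det A[X'\sd X]\in\pf^*$, where $A$ need not be a representation.
Then $[I\ A]$ can be row-reduced so that the identity occupies the columns $X'$.
The other columns form a matrix $A_{X'}$, obtained from $A$ by \emph{pivoting}.
Comparing maximal subdeterminants gives
\begin{equation}\label{eq:pivot}
\det A_{X'}[S\sd X']=\pm\det A[S\sd X]\,/\det A[X'\sd X].
\end{equation}
Hence $A_{X'}$ represents $M$ if and only if $A$ does. Pivoting respects
scaling, and it commutes with $A\mapsto A[Z]$ whenever $X\sd X'\subseteq Z$.

Let $\Rep(M)$ be the set, possibly empty, of representations of $M$ up to
scaling and pivoting. For any fixed basis $X$, we identify it with the set of
representations with row set $X$, up to scaling. The number of
\emph{algebraically inequivalent} representations of $M$ is the number of orbits
of the automorphism group of $\pf$ on $\Rep(M)$.

For $Z\subseteq E$ define
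\[
M_X[Z]:=M/(X-Z)\backslash(E-X-Z).
\]
Every minor of $M$ has this form for some $X$ and $Z$. The rule $A\mapsto A[Z]$
defines a \emph{restriction map} $\Rep(M)\to\Rep(M_X[Z])$, and we say that a
representation \emph{extends} its image. Neither the minor nor the map changes
if $X$ is replaced by a basis $X'$ with $X\sd X'\subseteq Z$. It follows that a
composition of restriction maps is a restriction map.

The \emph{fundamental graph} $G(M,X)$ has vertex set $E$, with $x\in X$ adjacent
to $y\in E-X$ when $X\sd\{x,y\}$ is a basis. Neighbours will always be taken in
this graph. Its edges mark the nonzero entries of any representation with row
set $X$. The subgraph induced by $Z$ is a fundamental graph of $M_X[Z]$, and is
connected exactly when $M_X[Z]$ is.

\begin{lemma}[Brylawski and Lucas \cite{BL}]\label{lem:tree}
Let $F$ be a spanning tree of $G(M,X)$. An $X\times(E-X)$ matrix whose entries
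on $F$ lie in $\pf^*$ can be scaled to exactly one matrix whose entries on $F$
equal $1$.
\end{lemma}

\begin{proof}
For existence, scale outwards from a root of $F$. A scaling that preserves the
ones on $F$ multiplies all rows by some $g$ and all columns by $g^{-1}$, so it
changes nothing.
\end{proof}

\subsection{Stabilizers}

A \emph{copy} of $N$ in $M$ is a pair $(X,Z)$, with $X$ a basis, such that
$M_X[Z]\cong N$.

\begin{definition}\label{def:stab}
The matroid $N$ \emph{stabilizes} $M$ if the restriction map
$\Rep(M)\to\Rep(M_X[Z])$ is injective for every copy $(X,Z)$ of $N$. It
\emph{strongly stabilizes} $M$ if all these maps are bijective.
\end{definition}

A connected matroid is \emph{internally 3-connected} if each of its
2-separations has a side with exactly two elements.

\begin{lemma}\label{lem:internal}
Let $N$ be 3-connected with $|E(N)|\ge4$, and let $M$ be internally
3-connected. If $N$ stabilizes every 3-connected minor of $M$ having an
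$N$-minor, then $N$ stabilizes $M$. The same holds for strong stabilization.
\end{lemma}

\begin{proof}
We use induction on $|E|$, and may assume that $M$ is not 3-connected. By
duality, $M$ has a parallel pair $\{e,f\}$. Let $(X,Z)$ be a copy of $N$. Since
$N$ is simple, $X\cup Z$ does not contain both $e$ and $f$; say
$e\notin X\cup Z$. Then restriction to the copy factors through
$\Rep(M)\to\Rep(M\backslash e)$. This last map is bijective: relative to a basis
containing $f$, column $e$ has a single nonzero entry, which can be scaled to
$1$. As $M\backslash e$ is internally 3-connected, induction applies.
\end{proof}

\section{Connectivity relative to a basis}\label{sec:conn}

\subsection{The connectivity function}

Let $\lambda_M(P):=\rk(P)+\rk(E-P)-\rk(M)$. For a basis $X$ and disjoint sets
$P,Q\subseteq E$ we write, as in \cite{GGK},
\begin{equation}\label{eq:lambda}
\lambda_X(P,Q):=\lambda_{M_X[P\cup Q]}(P)
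=\rk_{M/(X-P)}(Q-X)+\rk_{M/(X-Q)}(P-X).
\end{equation}
This function is symmetric, and has two further well-known properties.

\begin{lemma}\label{lem:lambda}
Let $X$ be a basis of $M$.
\begin{enumerate}
\item For fixed $P$, the map $Q\mapsto\lambda_X(P,Q)$ is the rank function of a
matroid on $E-P$, whose non-loops are the elements with a neighbour in $P$.
\item If $P_1\cap Q_1=P_2\cap Q_2=\emptyset$, then
\[
\lambda_X(P_1,Q_1)+\lambda_X(P_2,Q_2)\ge
\lambda_X(P_1\cap P_2,Q_1\cup Q_2)+\lambda_X(P_1\cup P_2,Q_1\cap Q_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The second summand in \eqref{eq:lambda} equals the rank of $Q\cap X$ in
$M^*/(E-X-P)$, so the map in (i) is the rank function of a direct sum. The
description of the non-loops follows by symmetry, since $\lambda_X(p,q)=1$
exactly when $p$ and $q$ are adjacent. The first summand equals
$\rk((X-P)\cup(Q-X))-|X-P|$, so it satisfies (ii) by submodularity of rank.
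Likewise, so does the second.
\end{proof}

In particular, $\lambda_X$ is monotone and subadditive in each argument. We also
need the Splitter Theorem, in the following form.

\begin{theorem}[Seymour \cite{Sey}; see {\cite[Chapter 12]{Ox}}]
\label{thm:splitter}
Let $M$ be a 3-connected matroid other than a wheel or a whirl, and let $N$ be a
3-connected proper minor with at least four elements. Then some single-element
deletion or contraction of $M$ is 3-connected and has an $N$-minor.
\end{theorem}

\subsection{Removing 2-separations}

Fix a basis $X$ and sets $C\subseteq Z\subseteq E$ such that $|C|\ge4$, the
minor $M_X[C]$ is 3-connected, and $M_X[Z]$ is connected. A \emph{lobe} of $Z$
is a set $P\subseteq Z$ with $|P\cap C|\le1$ and $\lambda_X(P,Z-P)=1$. A
\emph{gate} of $P$ is an element of $P$ with a neighbour in $Z-P$. Every lobe
has a gate, and an element of $P\cap C$ is always a gate.

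\begin{lemma}\label{lem:lobes}
With this notation, the following hold.
\begin{enumerate}
\item If $p$ is a gate of a lobe $P$, then
$\lambda_X(P\cup U,V)=\lambda_X(p\cup U,V)$ for all disjoint
$U,V\subseteq Z-P$.
\item The maximal lobes partition $Z$.
\item If $Z'$ consists of one gate from each maximal lobe, then $M_X[Z']$ is
3-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lambda}(ii) to $(P,Z-P)$ and $(p\cup U,V)$. Since
$\lambda_X(P,Z-P)=\lambda_X(p,Z-P)=1$, we obtain
$\lambda_X(p\cup U,V)\ge\lambda_X(P\cup U,V)$. Now (i) follows by monotonicity.

Singletons are lobes. If two lobes $P,P'$ meet, then submodularity and the
connectivity of $M_X[Z]$ give $\lambda_{M_X[Z]}(P\cup P')=1$. If $P\cup P'$
contained two elements of $C$, these would form one side of a 2-separation of
$M_X[C]$. So $P\cup P'$ is a lobe, which proves (ii).

For (iii), let $(Q_1,Q_2)$ partition $Z'$ into nonempty sets with
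$\lambda_X(Q_1,Q_2)\le1$. Let $\widehat Q_i$ be the union of the maximal lobes
meeting $Q_i$. Applying (i) to one lobe at a time gives
$\lambda_X(\widehat Q_1,\widehat Q_2)=\lambda_X(Q_1,Q_2)$. This value is $1$,
because $M_X[Z]$ is connected. Because $M_X[C]$ is 3-connected, some
$\widehat Q_i$ contains at most one element of $C$. That set is a lobe, so
$|Q_i|=1$.
\end{proof}

\subsection{Branch width}

A \emph{branch decomposition} of $M$ is a tree with leaf set $E$ whose other
vertices have degree three. Each edge displays a partition $(P,E-P)$, and has
\emph{width} $\lambda_M(P)+1$. The \emph{branch width} $\bw(M)$ is the least $k$
such that some decomposition has all widths at most $k$; it is $1$ if $|E|\le1$.
Deleting or contracting an element does not raise the branch width, and lowers
it by at most one. Wheels and whirls have branch width at most three.

\begin{lemma}\label{lem:hull}
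Let $M$ be a 3-connected matroid with basis $X$. Let $C,T\subseteq E$, where
$|C|\ge4$ and $M_X[C]$ is 3-connected. Then there is a set $Z\supseteq C\cup T$
such that $M_X[Z]$ is 3-connected and
\[
\bw(M_X[Z])\le\bw(M_X[C])+2|T|.
\]
\end{lemma}

\begin{proof}
By induction it suffices to treat $T=\{a\}$ with $a\notin C$. Passing to a
minor, we may assume that $E$ is the only set $Z\supseteq C\cup a$ for which
$M_X[Z]$ is 3-connected. We must show that $\bw(M)\le\bw(M_X[C])+2$, and may
assume that $E\ne C\cup a$.

Choose an element $b$ as follows. If $a$ has no neighbour in $C$, let $b$ be any
neighbour of $a$. Otherwise $M_X[C\cup a]$ is connected but not 3-connected, so
$C\cup a$ has a maximal lobe that is not a singleton. This lobe is $\{a,b\}$ for
some $b\in C$. Define
\[
\cP:=\{P\subseteq E: a,b\in P,\ |P\cap C|\le1,\ \lambda_M(P)\le2\}.
\]
If $P,P'\in\cP$, then $P\cup P'$ omits at least two elements of $C$, so
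$\lambda_M(P\cup P')\ge2$. By submodularity, $\cP$ is closed under intersection.

\begin{claim}
For each $e\notin C\cup\{a,b\}$ there is a set $P_e\subseteq E-e$ such that both
$P_e$ and $P_e\cup e$ are in $\cP$.
\end{claim}

\begin{subproof}
The matroid $M_X[E-e]$ is connected. Let $P_e$ be the maximal lobe of $E-e$
containing $a$. Restoring $e$ to either side raises the connectivity by at most
one, so we need only show that $b\in P_e$. Observe that if $a$ is a gate of
$P_e$, then $P_e$ meets $C$. Otherwise Lemma~\ref{lem:lobes}(iii) would give a
3-connected minor $M_X[Z']$ with $C\cup a\subseteq Z'\subseteq E-e$.

Suppose that $a$ has a neighbour in $C$. Either this neighbour is in $P_e$ or
$a$ is a gate, so $P_e$ contains some $c\in C$. Then $\{a,c\}$ is a lobe of
$C\cup a$, and $c=b$ by Lemma~\ref{lem:lobes}(ii).

Suppose that $a$ has no neighbour in $C$, and that $b\notin P_e$. Then $a$ is a
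gate, so again $P_e$ contains some $c\in C$. Lemma~\ref{lem:lobes}(i) gives the
contradiction
\[
0=\lambda_X(a,C-c)=\lambda_X(P_e,C-c)\ge\lambda_X(c,C-c)=1.\qedhere
\]
\end{subproof}

Let $W$ be a maximal set having an ordering that starts with $a,b$ and in which
every initial segment $W'$ satisfies $\lambda_M(W')\le2$.

\begin{claim}
Every member of $\cP$ is contained in $W$.
\end{claim}

\begin{subproof}
Let $P$ be a minimal counterexample. Suppose that $P-W$ contains an element
$e\notin C$. Then $P\cap(P_e\cup e)$ is also a counterexample, so it equals $P$.
Hence $P-e=P\cap P_e\in\cP$, and $P-e\subseteq W$ by minimality. If there is no
such $e$, then $P-W\subseteq P\cap C$. In both cases $|P-W|=1$. Now $P\cap W$
contains $a$ and $b$ and omits at least three elements of $C$, so
$\lambda_M(P\cap W)\ge2$. Submodularity gives $\lambda_M(P\cup W)\le2$, contrary
to the maximality of $W$.
\end{subproof}

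The two claims show that $C':=E-W$ is a subset of $C$. Form a caterpillar by
attaching the elements of $W$, in order, as leaves along a path. Its edges
display singletons and initial segments, so they have width at most three. If
$|C'|\le1$, this gives $\bw(M)\le3$, which suffices. Otherwise take an optimal
decomposition of $M_X[C']$, subdivide an edge, and join the new vertex to the
last end of the caterpillar. Each edge outside the caterpillar displays a set
$Q\subseteq C'$ that was displayed before, and
\[
\lambda_M(Q)\le\lambda_X(Q,C'-Q)+\lambda_X(Q,W)\le\lambda_{M_X[C']}(Q)+2.
\]
Therefore $\bw(M)\le\bw(M_X[C'])+2\le\bw(M_X[C])+2$.
\end{proof}

\section{Fragile minors}\label{sec:frag}

Fragility enters through a single observation.

\begin{lemma}\label{lem:core}
Let $N$ be 3-connected with $|E(N)|\ge4$, let $X$ be a basis of $M$, and let $C$
be a minimal set such that $M_X[C]$ has an $N$-minor. Then $M_X[C]$ is strictly
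$N$-fragile and 3-connected.
\end{lemma}

\begin{proof}
For $e\in C$, one of $M_X[C]\backslash e$ and $M_X[C]/e$ is $M_X[C-e]$, which
has no $N$-minor. This proves fragility. If a direct sum or a 2-sum has an
$N$-minor, then so does one of its parts \cite[Section 8.3]{Ox}. Each component
of $M_X[C]$ has the form $M_X[C']$, so $M_X[C]$ is connected. Suppose that it
has a 2-separation $(P,Q)$, and choose adjacent elements $p\in P$ and $q\in Q$.
Then $q$ is neither a loop nor a coloop of $M_X[P\cup q]$, and the same holds
for $p$ in $M_X[Q\cup p]$. These two minors are therefore isomorphic to the
parts of the 2-sum. One of them has an $N$-minor, contrary to the minimality of
$C$.
\end{proof}

\section{Extending representations of a strong stabilizer}\label{sec:strong}

We come to the central result. In it, $\pf$ is any partial field, and $M$ is not
assumed to be representable.

\begin{theorem}\label{thm:strong}
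Let $N$ be a 3-connected matroid with $n\ge4$ elements, let $t$ be a positive
integer, and let $M$ be a 3-connected matroid on $E$ with an $N$-minor. Suppose
that
\begin{enumerate}
\item $N$ strongly stabilizes each 3-connected proper minor of $M$ having an
$N$-minor;
\item each strictly $N$-fragile proper minor of $M$ has branch width at most
$t$;
\item $\bw(M)>t+2n+22$.
\end{enumerate}
Then, for every basis $S$ and every $U\subseteq E$ with $|U|\le n$, there is a
set $V$ with $U\subseteq V\subsetneq E$ such that $M_S[V]$ is internally
3-connected and the restriction map $\Rep(M)\to\Rep(M_S[V])$ is bijective.
Moreover, $N$ strongly stabilizes $M$.
\end{theorem}

Here is the plan. We remove two elements $u,v$, and assemble a matrix from
representations of three proper minors: one without $u$, one without $v$, and a
small one containing both. The third supplies the entry indexed by $u$ and $v$
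when one of them labels a row and the other a column. We then move the small
minor around. Its branch width stays bounded, so it remains a proper minor, and
(i) forces the matrix to remain correct on it. In this way every subdeterminant
that could be wrong gets checked.

\begin{proof}
By (iii) we can apply Theorem~\ref{thm:splitter} twice. This gives distinct
elements $u,v$ and a basis $X_0$ such that, with $E':=E-\{u,v\}$, the minor
$H:=M_{X_0}[E']$ is 3-connected and has an $N$-minor. Note that
$\bw(H)>t+2n+20$.

Let $\cB$ be the set of bases $X$ of $M$ with $X\sd X_0\subseteq E'$. Then
$M_X[E']=H$ for all $X\in\cB$. By basis exchange, any two members of $\cB$ are
joined by a sequence of single exchanges within $\cB$. Also, at most two
exchanges towards $X_0$ will make any basis agree with $X_0$ on $\{u,v\}$. Hence
\begin{equation}\label{eq:near}
\text{each basis $S$ of $M$ satisfies $|S\sd X|\le4$ for some $X\in\cB$.}
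\end{equation}

For $Z\subseteq E'$ write $Z^+:=Z\cup\{u,v\}$. We call $Z$ a \emph{window} at
$X\in\cB$ if
\begin{itemize}
\item[(W1)] $M_X[Z]$ is 3-connected and has an $N$-minor, and
\item[(W2)] $\lambda_X(P,Z^+-P)\ge2$ whenever
$\{u,v\}\subseteq P\subseteq Z^+$ and $|P|\le3$.
\end{itemize}
Since $M$ is 3-connected, $E'$ is a window at every $X\in\cB$. All other windows
are \emph{proper}.

\begin{claim}\label{cl:move}
Let $Z$ be a window at $X$, and let $T\subseteq E'$ with $|T|\le n+4$. There are
proper windows $Z_1\subseteq Z_2$ at $X$ such that $Z_1\subseteq Z$ and
$T\subseteq Z_2$.
\end{claim}

\begin{subproof}
By (W2) and Lemma~\ref{lem:lambda}(i), there are $p_1,p_2\in Z$ with
$\lambda_X(\{u,v\},\{p_1,p_2\})=2$, and there are two-element sets
$T_i\subseteq Z-p_i$ with $\lambda_X(\{u,v,p_i\},T_i)=2$. Put
$T_0:=\{p_1,p_2\}\cup T_1\cup T_2$. By monotonicity, every subset of $E'$
containing $T_0$ satisfies (W2): use $T_i$ if $p_i\in P$, and use $\{p_1,p_2\}$
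otherwise.

By Lemma~\ref{lem:core} and (ii), some $C\subseteq Z$ satisfies (W1) and has
$\bw(M_X[C])\le t$. Apply Lemma~\ref{lem:hull} inside $M_X[Z]$ to $C$ and $T_0$.
This gives a window $Z_1\subseteq Z$ with $\bw(M_X[Z_1])\le t+12$. Apply it
again, inside $H$, to $Z_1$ and $T$. This gives a window $Z_2\supseteq Z_1\cup T$
with $\bw(M_X[Z_2])\le t+2n+20<\bw(H)$. So $Z_2$ is proper.
\end{subproof}

\begin{claim}\label{cl:bij}
Let $Z_1\subseteq Z_2$ be windows at $X$, possibly equal, and let
$Z_2\subseteq V\subseteq Z_2^+$ with $V\ne E$. Then $M_X[V]$ is internally
3-connected, and $\Rep(M_X[V])\to\Rep(M_X[Z_1])$ is bijective.
\end{claim}

\begin{subproof}
By (W2), each of $u$ and $v$ has a neighbour in every window, so $M_X[V]$ is
connected. By (W1), any 2-separation of $M_X[V]$ has a side with at most one
element of $Z_2$. By (W2), that side cannot have three elements. So $M_X[V]$ is
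internally 3-connected. By (i) and Lemma~\ref{lem:internal}, both $\Rep(M_X[V])$
and $\Rep(M_X[Z_1])$ restrict bijectively to any copy of $N$ in $M_X[Z_1]$, and
the claim follows.
\end{subproof}

\begin{claim}\label{cl:glue}
Let $Z_1\subseteq Z_2$ be windows at $X$, with $Z_1$ proper, and let
$D\in\Rep(M_X[Z_1])$. Up to scaling, there is exactly one
$(Z_2^+\cap X)\times(Z_2^+-X)$ matrix $B$ such that, for each
$V\in\{Z_1^+,\,Z_2\cup u,\,Z_2\cup v\}$, the submatrix $B[V]$ represents
$M_X[V]$ and extends $D$.
\end{claim}

\begin{subproof}
In $G(M,X)$, take a tree spanning $Z_1$, extend it to a tree spanning $Z_2$, and
join each of $u,v$ to a neighbour in $Z_1$. The resulting tree $F$ induces a
spanning tree on each of the three sets $V$, and on each of their pairwise
intersections $Z_1\cup u$, $Z_1\cup v$, and $Z_2$. By Claim~\ref{cl:bij} and
Lemma~\ref{lem:tree}, each of these six sets carries exactly one representation
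that extends $D$ and has ones on $F$. So the three representations on the sets
$V$ agree where they overlap. Every position of $B$ lies in one of the three
submatrices, so together they define $B$. Any other matrix as in the claim can
be scaled to have ones on $F$, and then equals $B$.
\end{subproof}

We now show that $\Rep(M)\to\Rep(H)$ is bijective. Use Claim~\ref{cl:move} to
fix a proper window $Z_0$ at $X_0$. Take any member of $\Rep(H)$, and let $D$ be
its restriction to $Z_0$. Let $A$ be the $X_0\times(E-X_0)$ matrix that
Claim~\ref{cl:glue} provides for $D$ and the windows $Z_0\subseteq E'$. By
Claim~\ref{cl:bij}, $A[E']$ is the chosen member of $\Rep(H)$. By
Claim~\ref{cl:glue}, any extension of that member to $M$ equals $A$ up to
scaling. It remains to prove that $A$ represents $M$.

Since $A[E']$ represents $H$, we can pivot to obtain $A_X$ for every $X\in\cB$.
These pivots take place inside $E'$, so $A_X[E-u]$ and $A_X[E-v]$ represent
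$M_X[E-u]$ and $M_X[E-v]$. Call a window $Z$ at $X$ \emph{correct} if $A_X[Z^+]$
represents $M_X[Z^+]$.

\begin{claim}\label{cl:walk}
For each $X\in\cB$, every $T\subseteq E'$ with $|T|\le4$ lies in a correct
window at $X$.
\end{claim}

\begin{subproof}
Suppose first that some window $Z$ at $X$ is correct, and take $Z_1,Z_2$ from
Claim~\ref{cl:move}. Since $Z_2$ is proper, Claim~\ref{cl:bij} gives a
representation $B$ of $M_X[Z_2^+]$ extending $A_X[Z_1]$. Both $B$ and
$A_X[Z_2^+]$ satisfy the conditions of Claim~\ref{cl:glue} for $A_X[Z_1]$. For
the second matrix, this is because its three submatrices are restrictions of the
representations $A_X[Z^+]$, $A_X[E-v]$, and $A_X[E-u]$. So the two matrices are
equal up to scaling, and $Z_2$ is a correct window containing $T$.

It now suffices to find one correct window at each $X\in\cB$. At $X_0$ we have
$Z_0$. Suppose that there is one at $X$, and let $X'=X\sd\{x,y\}\in\cB$. By the
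first paragraph, some correct window $Z$ at $X$ contains $x$ and $y$. Then
$M_{X'}[Z]=M_X[Z]$ and $M_{X'}[Z^+]=M_X[Z^+]$, and $A_{X'}[Z^+]$ is obtained
from $A_X[Z^+]$ by pivoting. So $Z$ is a correct window at $X'$. Every member of
$\cB$ is reached from $X_0$ by such steps.
\end{subproof}

\begin{claim}
The matrix $A$ represents $M$.
\end{claim}

\begin{subproof}
Let $S\subseteq E$ with $|S|=\rk(M)$, and choose $X\in\cB$ minimizing
$|S\sd X|$. By \eqref{eq:pivot} it is enough to check that $\det A_X[S\sd X]$ is
as Definition~\ref{def:rep} requires. If $|S\sd X|\le4$, apply
Claim~\ref{cl:walk} to $T:=(S\sd X)\cap E'$. Otherwise $S$ is not a basis, by
\eqref{eq:near}. No two elements of $(S\sd X)\cap E'$ are adjacent in $G(M,X)$,
since exchanging them would give a member of $\cB$ closer to $S$. So each
nonzero entry of $A_X[S\sd X]$ lies in a row or column labelled $u$ or $v$. This
square matrix has order at least three, so its determinant is zero.
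\end{subproof}

Thus $\Rep(M)\to\Rep(H)$ is bijective. Now let $S$ and $U$ be as in the theorem,
and choose $X$ as in \eqref{eq:near}. By Claim~\ref{cl:move} there is a proper
window $Z$ at $X$ such that $V:=Z^+$ contains $U\cup(S\sd X)$. Then
$M_S[V]=M_X[V]$, and this matroid is internally 3-connected by
Claim~\ref{cl:bij}. By the same claim, $\Rep(H)$ and $\Rep(M_X[V])$ both
restrict bijectively to $\Rep(M_X[Z])$. Hence $\Rep(M)\to\Rep(M_S[V])$ is
bijective.

Finally, if $(S,U)$ is a copy of $N$, then $\Rep(M_S[V])\to\Rep(M_S[U])$ is
bijective by (i) and Lemma~\ref{lem:internal}. So $N$ strongly stabilizes $M$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:chain}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Call a matroid $L$ \emph{frequent} if it is a 3-connected member of $\cM$, has
an $N$-minor, and is a minor of infinitely many excluded minors for $\cM$. By
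assumption $N$ is frequent. It suffices to show that each frequent matroid $L$
is a minor of a frequent matroid that it stabilizes, but not strongly.

Since $N$ is non-binary, $|E(L)|\ge|E(N)|\ge4$. Every copy of $L$ contains a
copy of $N$, so $L$ stabilizes $\cM$. Let $t$ bound the branch width of the
strictly $L$-fragile members of $\cM$. Call a matroid \emph{weak} if it is a
3-connected member of $\cM$ that has an $L$-minor and is not strongly stabilized
by $L$. Let $\cM_L$ be the minor-closed class of members of $\cM$ with no weak
minor.

Let $M$ be an excluded minor for $\cM_L$ having an $L$-minor. Then $M$ is either
weak or an excluded minor for $\cM$. In both cases $M$ is 3-connected, as $\cM$
is closed under direct sums and 2-sums. Suppose that $\bw(M)>t+2|E(L)|+22$. Then
Theorem~\ref{thm:strong} applies, with $L$ in place of $N$. So $L$ strongly
stabilizes $M$. In particular, $M$ is $\pf$-representable and is not weak.

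Let $(S,U)$ be any copy of $N$ in $M$, and take $V$ from
Theorem~\ref{thm:strong}. In the composition
\[
\Rep(M)\longrightarrow\Rep(M_S[V])\longrightarrow\Rep(M_S[U]),
\]
the first map is bijective. The second is injective by
Lemma~\ref{lem:internal}, because $M_S[V]\in\cM$ and $N$ stabilizes $\cM$. So
$N$ stabilizes $M$, and hypothesis (iii) of Theorem~\ref{thm:main} gives
$M\in\cM$. Thus $M$ is neither weak nor an excluded minor for $\cM$, a
contradiction. Therefore $\bw(M)\le t+2|E(L)|+22$. By Theorem~\ref{thm:GW}, only
finitely many excluded minors for $\cM_L$ have an $L$-minor.

Now consider the infinitely many excluded minors for $\cM$ having an $L$-minor.
Those with no weak minor are excluded minors for $\cM_L$, so there are finitely
many of them. Each of the others contains a minor-minimal weak matroid. These
too are excluded minors for $\cM_L$ with an $L$-minor, so they are finite in
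number. Hence some weak matroid is frequent, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As stated in the introduction, $N$ is here taken to have finitely many
algebraically inequivalent representations. If the conclusion fails, take
$N_0,N_1,\ldots$ from Theorem~\ref{thm:chain}. For each $i$, some restriction
map $\Rep(N_{i+1})\to\Rep(N_i)$ is injective but not surjective. This map
commutes with the automorphisms of $\pf$, so it sends distinct orbits to
distinct orbits and misses at least one orbit. The numbers of algebraically
inequivalent representations of $N_0,N_1,\ldots$ therefore form an infinite,
strictly decreasing sequence of natural numbers, which is impossible.
\end{proof}

\end{document}
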